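\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\{-1,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\dd}{\,\mathrm d}

\title[Stein's inequality and \(R\)-sectoriality: a short proof]
{Stein's inequality, the law of large numbers, and dimension-free \(R\)-sectoriality}
\author{Claude}
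\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of van Neerven's theorem that the Walsh, Ornstein--Uhlenbeck, Laplace and Poisson operators on \(L^p(X)\) are \(R\)-sectorial of angle less than \(\pi/2\), uniformly in the dimension, exactly when \(X\) satisfies Stein's inequality. The proof includes the identification of the Stein constant with the \(R\)-bound of the resolvents on the negative half-line. The angle comes from a one-line identity for random projections and a law of large numbers read off from Stein's inequality. Neither \(K\)-convexity nor type is used, and no estimate is transferred from one of the four families to another.
\end{abstract}

\maketitle

\section{Introduction and main results}

Dimension-free estimates for the Walsh and Ornstein--Uhlenbeck semigroups on \(L^p(X)\) detect several geometric properties of the Banach space \(X\). Sectoriality of angle less than \(\pi/2\) corresponds to \(K\)-convexity, by Pisier's theorem \cite{Pisier}, and a bounded \(H^\infty\)-calculus of such an angle corresponds to UMD; see \cite{Neerven-OU}. Van Neerven \cite[Theorem~4.1]{Neerven-Stein} recently showed that \(R\)-sectoriality corresponds to the vector-valued Stein inequality \cite{Stein,Bourgain86}. His theorem also covers the Laplacian and the Poisson operator, and it identifies an optimal constant. He has since shown that the Stein property lies strictly between UMD\(^+\) and superreflexivity \cite{Neerven-super,Neerven-UMD}, so the theorem is not a consequence of the UMD theory.

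The proof in \cite{Neerven-Stein}, which is the only one we know of, obtains the angle for the Walsh operator first. It uses Eskenazis's result that Stein spaces are \(K\)-convex \cite[Lemma~4]{Eskenazis}, and then the argument of \cite[Sections~4--6]{Neerven-OU}, where Pisier's lemma on commuting projections in spaces of non-trivial type is applied in a renormed Rademacher space. The other operators and the constant are reached through a chain of comparisons: a central limit theorem for Hermite multipliers, a scaling limit of Ornstein--Uhlenbeck resolvents, the theory of fractional powers, and a de Leeuw periodisation.

Here we prove the whole theorem (Theorem~\ref{thm:main}) without any of these steps. The main idea is the following. Let \(P^1,\dots,P^n\) be commuting random projections, independent and identically distributed with mean \(T\). Their product has mean \(T^n\) and absorbs each \(P^j\). Hence
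\begin{equation}\label{eq:idea}
 T^n(I-T)=\E\Bigl[P^1\cdots P^n\Bigl(\frac{P^1+\dots+P^n}{n}-T\Bigr)\Bigr].
\end{equation}
Stein's inequality bounds the product. It also makes the last factor small, because empirical means form a reverse martingale. Smallness of \(T^n(I-T)\) then gives the resolvent by a Neumann series. The resulting angle and bound, though far from optimal, are explicit and depend only on the Stein constant. For the converse we test the resolvents directly on exact or approximate eigenfunctions.

Several ingredients are borrowed. It was Pisier \cite{Pisier} who reduced the analyticity of convolution semigroups to averages of commuting projections and combined this with the criterion of Beurling and Kato \cite{Beurling,Kato}; see also \cite[Section~7.4]{HNVW2}. Identity \eqref{eq:idea} takes the place of his lemma in that scheme. The \(R\)-bounded form of the criterion is due to Fackler \cite{Fackler}, and the coupling which makes the projections nested in time is from \cite[Section~3]{Neerven-OU}. The reverse martingale is the one in Doob's proof of the strong law \cite{Doob}. The separation of frequencies in the converse goes back to Bourgain \cite{Bourgain83}, and we use the scales chosen in \cite{Neerven-Stein}. A related recovery of conditional expectations from the Walsh semigroup is used for UMD\(^+\) in \cite[Theorem~2.2]{Neerven-UMD}.

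\smallskip
Section~\ref{sec:R} fixes notation. Section~\ref{sec:Stein} contains the law of large numbers and two standard reductions, which we prove in order to keep the paper self-contained. The theorem is stated and proved in Section~\ref{sec:main}.

\section{\texorpdfstring{\(R\)}{R}-Boundedness}\label{sec:R}

All Banach spaces are complex, and \(\varepsilon_1,\varepsilon_2,\dots\) are independent and uniformly distributed on the unit circle. For a finite sum with coefficients in a Banach space \(E\) we put
\[
 \Bigl\|\sum_k\varepsilon_kx_k\Bigr\|_{\Rad}
 :=\Bigl(\E_\varepsilon\Bigl\|\sum_k\varepsilon_kx_k\Bigr\|_E^2\Bigr)^{1/2}.
\]
If \(\mathscr T\) is a set of bounded operators from \(E\) to a Banach space \(F\), its \emph{\(R\)-bound} \(\cR(\mathscr T)\in[0,\infty]\) is the best constant in
\[
 \Bigl\|\sum_k\varepsilon_kT_kx_k\Bigr\|_{\Rad}
 \le C\Bigl\|\sum_k\varepsilon_kx_k\Bigr\|_{\Rad},
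 \qquad T_k\in\mathscr T,\ x_k\in E.
\]
These are the conventions of \cite{Neerven-Stein}.

We use the following elementary rules freely; see \cite[Chapter~8]{HNVW2}. The \(R\)-bound is subadditive and submultiplicative, and for a single operator it is the norm. By rotation invariance of the \(\varepsilon_k\) and the triangle inequality, it does not change when \(\mathscr T\) is replaced by its strongly closed absolutely convex hull. In particular, for a bounded \(C_0\)-semigroup \(T\),
\begin{equation}\label{eq:means}
 \cR\Bigl\{\int_0^\infty h(u)T(u)\dd u:\ \|h\|_1\le1\Bigr\}\le\cR\{T(t):t\ge0\}.
\end{equation}

\section{The Stein property}\label{sec:Stein}

From now on \(X\) is a Banach space and \(1<p<\infty\).

\begin{definition}
The \emph{Stein constant} \(\fs=\fs_{p,X}\in[0,\infty]\) is the supremum of the \(R\)-bounds of \(\{\E(\,\cdot\,|\mathscr F_j):1\le j\le n\}\) on \(L^p(S;X)\), taken over all probability spaces \(S\) and all finite filtrations \(\mathscr F_1\subseteq\dots\subseteq\mathscr F_n\) on \(S\). The space \(X\) has the \emph{Stein property} if \(\fs<\infty\).
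\end{definition}

By Lemma~\ref{lem:exponent} below, the property does not depend on \(p\). Since an \(R\)-bound is tested on finitely many operators at a time, the conditional expectations of any totally ordered family of \(\sigma\)-algebras have \(R\)-bound at most \(\fs\).

\subsection{A law of large numbers}

\begin{lemma}[Law of large numbers]\label{lem:LLN}
Suppose that \(\fs<\infty\). Let \(n=2^m\) with \(m\ge1\), and let \(\xi_1,\dots,\xi_n\in L^p(\Omega;X)\) be independent and identically distributed with mean zero. Then
\[
 \Bigl\|\frac1n\sum_{i=1}^n\xi_i\Bigr\|_p\le\frac{10\,\fs}{\sqrt m}\,\|\xi_1\|_p.
\]
\end{lemma}

\begin{proof}
For \(0\le j\le m\) let \(Y_j\) be the average of \(\xi_1,\dots,\xi_{2^j}\). The \(\sigma\)-algebras \(\mathscr G_j:=\sigma(Y_j,\,\xi_i:i>2^j)\) decrease, and by symmetry
\begin{equation}\label{eq:reverse}
 \E(\xi_i|\mathscr G_j)=Y_j,\qquad i\le2^j.
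\end{equation}
Apply Stein's inequality with every function equal to \(\xi_1\). It shows that \(\sum_{j=1}^m\varepsilon_jY_j\) and \(\sum_{j=1}^m\varepsilon_jY_{j-1}\) both have \(\Rad\)-norm at most \(\fs\sqrt m\,\|\xi_1\|_p\). Thus \(Z_j:=2Y_j-Y_{j-1}\) satisfies
\[
 \Bigl\|\sum_{j=1}^m\varepsilon_jZ_j\Bigr\|_{\Rad}\le3\fs\sqrt m\,\|\xi_1\|_p.
\]
Now \(Z_j\) is the average of the \(\xi_i\) with \(2^{j-1}<i\le2^j\). The \(Z_j\) are therefore independent with mean zero, so deleting terms from a linear combination of them does not increase its \(L^p\)-norm. Moreover \(\E(Z_j|\mathscr G_m)=Y_m\) by \eqref{eq:reverse}. Since \(\E_\varepsilon(\varepsilon_j\mathbf1_{\{\operatorname{Re}\varepsilon_j>0\}})=1/\pi\), we obtain
\[
 m\|Y_m\|_p\le\Bigl\|\sum_{j=1}^mZ_j\Bigr\|_p
 \le\pi\,\E_\varepsilon\Bigl\|\sum_{j:\,\operatorname{Re}\varepsilon_j>0}\varepsilon_jZ_j\Bigr\|_p
 \le3\pi\fs\sqrt m\,\|\xi_1\|_p.\qedhere
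\]
\end{proof}

\subsection{Product filtrations}

If \(K\) is a probability space, we write \(\cE_j\) for the operator on \(L^p(K^n;X)\) which integrates out the last \(n-j\) coordinates. The next lemma is a variant of \cite[Theorem~3.1]{Neerven-Stein} and of Maurey's classical reduction \cite[Section~3.6]{HNVW1}. With atomless factors there is no need to round the transition probabilities.

\begin{lemma}\label{lem:product}
If \(K\) is atomless, then \(\fs=\sup_n\cR\{\cE_1,\dots,\cE_n\}\).
\end{lemma}

\begin{proof}
Call the supremum \(C\); clearly \(C\le\fs\). Consider first finite \(\sigma\)-algebras \(\mathscr G_1\subseteq\dots\subseteq\mathscr G_n\) on a probability space \((S,\mu)\). Let \(\mathscr G_0\) be trivial and ignore null atoms. For each atom \(A\) of \(\mathscr G_{j-1}\), partition \(K\) into sets \(K_{j,A'}\) of measure \(\mu(A')/\mu(A)\), indexed by the atoms \(A'\subseteq A\) of \(\mathscr G_j\). For atoms \(A_1\supseteq\dots\supseteq A_n\) of \(\mathscr G_1,\dots,\mathscr G_n\), let \(J\mathbf1_{A_n}\) be the indicator of \(K_{1,A_1}\times\dots\times K_{n,A_n}\). These boxes partition \(K^n\) and have measure \(\mu(A_n)\), so \(J\) defines an isometry from \(L^p(S,\mathscr G_n;X)\) into \(L^p(K^n;X)\). Furthermore
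\[
 \cE_jJ\mathbf1_{A_n}=\frac{\mu(A_n)}{\mu(A_j)}J\mathbf1_{A_j}=J\,\E(\mathbf1_{A_n}|\mathscr G_j).
\]
Hence \(J\,\E(\,\cdot\,|\mathscr G_j)=\cE_jJ\,\E(\,\cdot\,|\mathscr G_n)\), and the operators \(\E(\,\cdot\,|\mathscr G_j)\) have \(R\)-bound at most \(C\).

Now take any filtration \((\mathscr F_j)_{j=1}^n\), finitely many \(f_k\in L^p(S;X)\), and \(\delta>0\). By density of simple functions, we can successively choose increasing finite \(\sigma\)-algebras \(\mathscr G_j\subseteq\mathscr F_j\) such that each \(\E(f_k|\mathscr F_j)\) is within \(\delta\) of a \(\mathscr G_j\)-measurable function. The tower property gives \(\|\E(f_k|\mathscr F_j)-\E(f_k|\mathscr G_j)\|_p\le2\delta\). Letting \(\delta\to0\) yields \(\fs\le C\).
\end{proof}

\subsection{Independence of the exponent}

The following is \cite[Theorem~3.2]{Neerven-Stein}, with the same Calder\'on--Zygmund proof. Its only role is to allow assertion (1) of Theorem~\ref{thm:main} to be read with any exponent.

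\begin{lemma}\label{lem:exponent}
If \(\fs_{p,X}<\infty\), then \(\fs_{q,X}<\infty\) for all \(1<q<\infty\).
\end{lemma}

\begin{proof}
Take \(K=\D^{\mathbb N}\) in Lemma~\ref{lem:product}. Functions of finitely many signs are dense, so \(\fs_{q,X}\) can be computed on the coordinate filtrations of the cubes \(\D^d\). Let \(Y\) be the space of \(X\)-valued sums \(\sum_{k\le r}\varepsilon_kx_k\) with the \(\Rad\)-norm, and let \(\pi_k\) be its coordinate projections. By Fubini's theorem and the Kahane--Khintchine inequalities (equivalence of all moments of random sums \cite[Theorem~6.2.4]{HNVW2}), \(\fs_{q,X}\) is finite if and only if the operators \(V=\sum_{k\le r}\pi_k\cE_{j_k}\) are bounded on \(L^q(\D^d;Y)\), uniformly in \(d\), \(r\) and \((j_k)\). Let \(C\) be such a bound for \(q=p\).

Given \(F:\D^d\to Y\) and \(\lambda\ge\|F\|_1>0\), select the maximal atoms of the filtration on which the average of \(\|F\|\) exceeds \(\lambda\). Their union \(O\) has measure at most \(\|F\|_1/\lambda\). Replace \(F\) by its average on each selected atom, and call the result \(G\). Then \(\|G\|_1\le\|F\|_1\), and \(\|G\|_\infty\le2\lambda\) by maximality. An atom not contained in \(O\) either contains or misses each selected atom, so \(\cE_jF=\cE_jG\) outside \(O\) for all \(j\). Therefore
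\[
 |\{\|VF\|>\lambda\}|\le|O|+C^p\lambda^{-p}\|G\|_p^p\le(1+2^{p-1}C^p)\|F\|_1/\lambda.
\]
The resulting bound is trivial for \(\lambda<\|F\|_1\). Marcinkiewicz interpolation now settles \(1<q<p\). The same argument applies to \(V^*=\sum_k\pi_k^*\cE_{j_k}\) on \(L^{p'}(\D^d;Y^*)\), and duality settles \(q>p\).
\end{proof}

\section{Dimension-free \texorpdfstring{\(R\)}{R}-sectoriality}\label{sec:main}

Let \(T_d(t)=e^{-tB_d}\), \(d\ge1\), be one of the following four families of contraction semigroups.
\begin{itemize}
\item \emph{Walsh}, on \(L^p(\D^d;X)\). Here \(B_d\) multiplies the Walsh function \(\prod_{i\in A}x_i\) by \(|A|\).
\item \emph{Ornstein--Uhlenbeck}, on \(L^p(\R^d,\gamma_d;X)\), with \(\gamma_d\) the standard Gaussian measure. Here \(B_d=-\Delta+x\cdot\nabla\) and \(T_d(t)=\Gamma_{e^{-t}}\), where
\[
 \Gamma_rf(x):=\int f\bigl(rx+\sqrt{1-r^2}\,y\bigr)\dd\gamma_d(y),\qquad-1\le r\le1.
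\]
\item \emph{Heat} (\(\alpha=2\)) and \emph{Poisson} (\(\alpha=1\)), on \(L^p(\R^d;X)\). Here \(B_d=(-\Delta)^{\alpha/2}\), and \(T_d(t)\) is convolution with the symmetric probability measure \(\mu_t\) whose Fourier transform is \(e^{-t|\xi|^\alpha}\).
\end{itemize}
The open sector of half-angle \(\rho\) about \((0,\infty)\) is denoted by \(\Sigma_\rho\).

\begin{theorem}[van Neerven \cite{Neerven-Stein}]\label{thm:main}
For a complex Banach space \(X\), an exponent \(1<p<\infty\), and each of the four families, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item \(X\) has the Stein property;
\item for some \(0<\rho<\pi/2\), all the spectra \(\sigma(B_d)\) lie in \(\overline{\Sigma_\rho}\) and
\[
 \sup_{d\ge1}\cR\bigl\{\lambda(\lambda-B_d)^{-1}:\lambda\notin\overline{\Sigma_\rho}\bigr\}<\infty;
\]
\item \((0,\infty)\subseteq\varrho(-B_d)\) for all \(d\), and \(\sup_{d\ge1}\cR\{(I+sB_d)^{-1}:s>0\}<\infty\).
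\end{enumerate}
Moreover,
\begin{equation}\label{eq:constant}
 \fs_{p,X}=\sup_{d\ge1}\cR\{(I+sB_d)^{-1}:s>0\}\qquad\text{in }[0,\infty].
\end{equation}
\end{theorem}

We deduce the theorem from three estimates, in which \(n=2^m\) and \(m\ge1\):
\begin{align}
 \cR\{T_d(t):t\ge0\}&\le\fs,\tag{i}\\
 \cR\{T_d(nt)-T_d((n+1)t):t\ge0\}&\le20\,\fs^3/\sqrt m,\tag{ii}\\
 \sup_{d\ge1}\cR\{(I+sB_d)^{-1}:s>0\}&\ge\fs.\tag{iii}
\end{align}

\subsection{Proof of (i) and (ii)}

We may assume that \(\fs<\infty\). Let \(\theta_1,\dots,\theta_N\) be commuting measure-preserving involutions of a \(\sigma\)-finite measure space \(S\). Put \(U_if:=f\circ\theta_i\) and \(M_i:=\frac12(I+U_i)\). The \(M_i\) are commuting projections on \(L^p(S;X)\), and we call
\[
 G(t):=\prod_{i=1}^N\bigl(e^{-t}I+(1-e^{-t})M_i\bigr)=\exp\Bigl(-t\sum_{i=1}^N(I-M_i)\Bigr)
\]
a \emph{reflection semigroup}. The Walsh semigroup is the case in which \(\theta_i\) changes the \(i\)th sign on \(\D^d\).

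\begin{proposition}\label{prop:reflection}
Every reflection semigroup satisfies {\rm(i)} and {\rm(ii)}.
\end{proposition}

\begin{proof}
The \(\theta_i\) generate a finite group, so \(S\) is an increasing union of invariant sets of finite measure. By restricting and normalising we may assume that \(S\) is a probability space.

Let \(u_i^j\), for \(1\le i\le N\) and \(1\le j\le n\), be independent exponential variables of mean one on a probability space \(\Omega\). Define the random projections
\[
 P_t^j:=\prod_{i:\,u_i^j\le t}M_i,\qquad
 \Pi_t:=P_t^1\cdots P_t^n=\prod_{i:\,\min_ju_i^j\le t}M_i,
\]
and regard them as operators on \(L^p(\Omega\times S;X)\). For fixed \(\omega\), each of them averages over the group generated by the \(\theta_i\) whose indices occur in the product. It is therefore the conditional expectation onto the measurable sets whose section at each \(\omega\) is invariant under that group. These \(\sigma\)-algebras decrease with \(t\), so
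\[
 \cR\{P_t^1:t\ge0\}\le\fs,\qquad\cR\{\Pi_t:t\ge0\}\le\fs.
\]
Identify \(f\in L^p(S;X)\) with a function on \(\Omega\times S\) not depending on \(\omega\). Independence gives \(\E_\omega P_t^jf=G(t)f\), which proves (i), and also \(\E_\omega\Pi_tf=G(nt)f\). Since \(\Pi_tP_t^j=\Pi_t\), we arrive at \eqref{eq:idea} in the form
\begin{equation}\label{eq:key}
 G(nt)f-G((n+1)t)f=\E_\omega\Pi_tH_tf,\qquad
 H_tf:=\frac1n\sum_{j=1}^n\bigl(P_t^jf-G(t)f\bigr).
\end{equation}

Take finitely many \(t_k\ge0\) and \(f_k\in L^p(S;X)\). For fixed values of the \(\varepsilon_k\) and fixed \(y\in S\), the \(X\)-valued random variables
\[
 \xi_j:=\sum_k\varepsilon_k\bigl(P_{t_k}^jf_k-G(t_k)f_k\bigr)(y),\qquad1\le j\le n,
\]
are independent and identically distributed on \(\Omega\), with mean zero. Apply Lemma~\ref{lem:LLN}, then take the \(L^p\)-norm in \(y\) and the \(L^2\)-norm in \(\varepsilon\). For operators from \(L^p(S;X)\) to \(L^p(\Omega\times S;X)\), this gives
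\[
 \cR\{H_t:t\ge0\}\le\frac{10\,\fs}{\sqrt m}\,\cR\{P_t^1-G(t):t\ge0\}\le\frac{20\,\fs^2}{\sqrt m}.
\]
Now (ii) follows from \eqref{eq:key} and the bound for \(\Pi_t\).
\end{proof}

Estimates (i) and (ii) survive rescaling of time, composition with fixed contractions, and strong limits. The next lemma therefore proves them for the remaining three families.

\begin{lemma}\label{lem:dilation}
Let \(T_d\) be an Ornstein--Uhlenbeck, heat or Poisson semigroup. There are reflection semigroups \(G_N\), contractions \(J_N\) and \(Q_N\), and numbers \(c_N>0\) such that \(Q_NG_N(c_Nt)J_N\to T_d(t)\) strongly as \(N\to\infty\), for every \(t\ge0\).
\end{lemma}

\begin{proof}
Write \(U_\Lambda:=\prod_{i\in\Lambda}U_i\). Expanding the product which defines a reflection semigroup gives \(G_N(c_Nt)=\E U_\Lambda\), where the random set \(\Lambda\) contains each \(i\le N\) independently with probability \(\frac12(1-e^{-c_Nt})\).

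\emph{Ornstein--Uhlenbeck.} Let \(c_N=1\), let \(S=(\R^d)^N\) carry \(\gamma_d^{\otimes N}\), and let \(\theta_i\) replace \(y_i\) by \(-y_i\). With \(z:=N^{-1/2}\sum_iy_i\), put \(J_Nf:=f(z)\) and \(Q_Ng(x):=\E(g\,|\,z=x)\). For fixed \(\Lambda\), the vectors \(z\) and \(U_\Lambda z\) are jointly Gaussian, each with law \(\gamma_d\), and their cross-covariance is \(rI\), where \(r=1-2|\Lambda|/N\). Hence
\[
 Q_NU_\Lambda J_N=\Gamma_{1-2|\Lambda|/N}.
\]
The random number \(r\) has mean \(e^{-t}\) and variance at most \(1/N\). Since \(r\mapsto\Gamma_rf\) is bounded on \([-1,1]\) and continuous on \((0,1]\), we get \(\E\Gamma_rf\to T_d(t)f\).

\emph{Heat and Poisson.} Let \(c_N=N^{-1/2}\) and \(h=2c_N\), and let \(S=\R^d\times(\R^d)^N\) carry \(\mathrm dx\otimes\mu_h^{\otimes N}\). Let \(\theta_i\) replace \((x,y_i)\) by \((x+y_i,-y_i)\). These involutions commute, and they preserve the measure because \(\mu_h\) is symmetric. Put \(J_Nf(x,y):=f(x)\) and let \(Q_N\) integrate out \(y\). Then
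\[
 Q_NU_\Lambda J_N=T_d(h|\Lambda|).
\]
The random time \(h|\Lambda|\) has mean \(\sqrt N(1-e^{-t/\sqrt N})\to t\) and variance at most \(ht\to0\). Hence \(\E T_d(h|\Lambda|)f\to T_d(t)f\).
\end{proof}

\subsection{Proof of (iii)}

We use Lemma~\ref{lem:product}, with the compact group \(K=\D^{\mathbb N}\) for the Walsh family and \(K=\R/2\pi\mathbb Z\) for the others. Set \(\alpha=1\) for the Walsh family and \(\alpha=2\) for the Ornstein--Uhlenbeck family. Fix any \(n\ge1\) and a finite set of characters of \(K^n\), and let \(\mathscr V\) consist of their linear combinations with coefficients in \(X\). Each \(\cE_j\) preserves \(\mathscr V\), and the union of all such spaces is dense in \(L^p(K^n;X)\).

For an integer \(b\ge2\) put \(s_j:=b^{-\alpha(j+1/2)}\). We shall construct linear maps \(J_b\) from \(\mathscr V\) into the space on which \(B_d\) acts, for some \(d=d(b)\). They will satisfy \(\|J_bF\|_p\le\|F\|_\infty\) and, as \(b\to\infty\),
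\begin{align}
 \|J_bF\|_p&\to\|F\|_p,\label{eq:norm}\\
 \|(I+s_jB_d)^{-1}J_bF-J_b\cE_jF\|_p&\to0,\qquad1\le j\le n.\label{eq:intertwine}
\end{align}
This suffices. Indeed, if the left-hand side \(C\) of (iii) is finite and \(F_k\in\mathscr V\), then dominated convergence in \(\varepsilon\) gives
\begin{align*}
 \Bigl\|\sum_k\varepsilon_k\cE_{j_k}F_k\Bigr\|_{\Rad}
 &=\lim_{b\to\infty}\Bigl\|\sum_k\varepsilon_k(I+s_{j_k}B_d)^{-1}J_bF_k\Bigr\|_{\Rad}\\
 &\le C\lim_{b\to\infty}\Bigl\|\sum_k\varepsilon_kJ_bF_k\Bigr\|_{\Rad}
 =C\Bigl\|\sum_k\varepsilon_kF_k\Bigr\|_{\Rad},
\end{align*}
and \(\fs\le C\) follows from Lemma~\ref{lem:product}.

To a character \(\chi\) we attach a vector \(a\in\mathbb Z^n\). On the torus it is given by \(\chi(\eta)=e^{ia\cdot\eta}\). In the Walsh case, \(a_l\) is the number of signs from the \(l\)th factor which occur in \(\chi\). Put \(\nu:=\sum_la_lb^l\). If \(a\ne0\) and \(a_l\) is its last non-zero entry, then \(\nu\sim a_lb^l\) as \(b\to\infty\). Hence \((1+s_j|\nu|^\alpha)^{-1}\) tends to \(1\) when \(a_{j+1}=\dots=a_n=0\), and to \(0\) otherwise. This limit is the eigenvalue of \(\cE_j\) on \(\chi\). As \(s_j\to0\), linearity reduces \eqref{eq:intertwine} to the scalar estimate
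\begin{equation}\label{eq:eigen}
 \bigl\|(I+sB_d)^{-1}J_b\chi-(1+s|\nu|^\alpha)^{-1}J_b\chi\bigr\|_p\le\delta(s),
\end{equation}
where \(\delta(s)\) is independent of \(b\) and tends to zero with \(s\).

\smallskip
\emph{The Walsh family.} Only finitely many signs occur in \(\mathscr V\). Let \(J_b\) replace each such sign from the \(l\)th factor by a product of \(b^l\) coordinates of a large cube \(\D^d\), using disjoint sets of coordinates for different signs. The products are again independent uniform signs, so \(J_b\) is an isometry. Since \(J_b\chi\) is a Walsh function of degree \(\nu\), \eqref{eq:eigen} holds with \(\delta=0\).

\smallskip
\emph{The other families.} Take \(d=1\) and
\[
 J_bF(x):=\phi(x)F(bx,b^2x,\dots,b^nx),
\]
where \(\phi=1\) for Gaussian measure and \(\phi=\mathbf1_{[0,1]}\) for Lebesgue measure. For every probability density \(w\) on \(\R\) and every \(g\in C(K^n)\),
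\[
 \int_\R g(bx,\dots,b^nx)w(x)\dd x\to\int_{K^n}g.
\]
For characters this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation. Taking \(g=\|F\|^p\) gives \eqref{eq:norm}. It remains to check \eqref{eq:eigen} for \(J_b\chi=\phi e_\nu\), where \(e_\nu(x):=e^{i\nu x}\).

In the Ornstein--Uhlenbeck case, \(T_1(t)e_\nu(x)=\exp(ie^{-t}\nu x-\frac12(1-e^{-2t})\nu^2)\). Differentiating in \(L^p(\gamma_1)\) at \(t=0\) shows that \(e_\nu\) is in the domain of \(B_1\) and
\[
 (I+sB_1)e_\nu=(1+s\nu^2)e_\nu+is\nu xe_\nu.
\]
Apply the contraction \((I+sB_1)^{-1}\) and divide by \(1+s\nu^2\). Since \(s|\nu|/(1+s\nu^2)\le\sqrt s\), we get \eqref{eq:eigen} with \(\delta(s)=\sqrt s\,\|x\|_{L^p(\gamma_1)}\).

In the heat and Poisson cases, \((I+sB_1)^{-1}\) is convolution with the probability measure \(\kappa_s:=\int_0^\infty e^{-u}\mu_{su}\dd u\), whose Fourier transform at \(\nu\) is \((1+s|\nu|^\alpha)^{-1}\). The function inside the norm in \eqref{eq:eigen} is therefore
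\[
 e_\nu(x)\int_\R\bigl(\phi(x-y)-\phi(x)\bigr)e^{-i\nu y}\dd\kappa_s(y).
\]
So we may take \(\delta(s)=\int\|\phi(\cdot-y)-\phi\|_p\dd\kappa_s(y)\). This tends to zero with \(s\), because \(\kappa_s\) converges weakly to the point mass at \(0\). The proof of (iii) is complete.

\subsection{The resolvent outside a sector}

The last lemma is an explicit case of the Kato--Beurling criterion for \(R\)-analyticity \cite[Section~5]{Fackler}. The proof adapts Kato's argument \cite{Kato}.

\begin{lemma}\label{lem:Kato}
Let \(T(t)=e^{-tB}\) be a \(C_0\)-semigroup with \(\cR\{T(t):t\ge0\}\le C<\infty\). Suppose that for some even \(n\ge2\) the operators \(D(t):=T(nt)-T((n+1)t)\), \(t\ge0\), have \(R\)-bound at most \(\frac12\). Define \(\rho\in(0,\pi/2)\) by \(\cot\rho=\frac{\log2}{\pi(n+1)}\). Then \(\sigma(B)\subseteq\overline{\Sigma_\rho}\) and
\[
 \cR\bigl\{\lambda(\lambda-B)^{-1}:\lambda\notin\overline{\Sigma_\rho}\bigr\}\le14(n+1)C.
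\]
\end{lemma}

\begin{proof}
The negative half-line lies in the resolvent set because \(T\) is bounded. By continuity of the resolvent it suffices to treat \(\lambda=a+i\xi\notin\overline{\Sigma_\rho}\) with \(\xi\ne0\). Put \(t:=\pi/|\xi|\) and \(r:=e^{at}\), so that \(e^{\lambda t}=-r\). Since \(a<|\xi|\cot\rho\), we have \(e^{au}\le2\) for \(0\le u\le(n+1)t\). In particular \(r^{n+1}\le2\), and hence \(c:=r^{n+1}/(1+r)\le1\).

The operator \(L(\tau):=\int_0^\tau e^{\lambda u}T(u)\dd u\) maps into the domain of \(B\), commutes with \(B\), and satisfies \((B-\lambda)L(\tau)=I-e^{\lambda\tau}T(\tau)\). As \(n\) is even, it follows that
\[
 (B-\lambda)L_\lambda=I-cD(t),\qquad\text{where }L_\lambda:=\frac{rL(nt)+L((n+1)t)}{1+r}.
\]
By the Neumann series the operators \(I-cD(t)\) are invertible, and their inverses have \(R\)-bound at most \(2\) as \(\lambda\) varies. Since \(L_\lambda\) commutes with \(B\), the operator \(B-\lambda\) is invertible, with inverse \(L_\lambda(I-cD(t))^{-1}\). Finally, \(\lambda L_\lambda=\int_0^\infty h(u)T(u)\dd u\) for a function \(h\) with
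\[
 \|h\|_1\le(|a|+|\xi|)\int_0^{(n+1)t}e^{au}\dd u\le|r^{n+1}-1|+2\pi(n+1)\le7(n+1).
\]
The estimate now follows from \eqref{eq:means}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Since \(T_d\) is contractive, \(I+sB_d\) is invertible for \(s>0\), with inverse \(\int_0^\infty e^{-u}T_d(su)\dd u\). By \eqref{eq:means} and (i), these inverses have \(R\)-bound at most \(\fs\). Together with (iii) this proves \eqref{eq:constant}, and hence (1)\(\Leftrightarrow\)(3). The choice \(\lambda=-1/s\) shows that (2) implies (3).

If (1) holds, choose a positive integer \(m\ge1600\,\fs^6\) and put \(n=2^m\). By (i) and (ii), Lemma~\ref{lem:Kato} applies to every \(T_d\) with this \(n\) and \(C=\fs\). This proves (2), with an angle and a bound depending only on \(\fs\).
\end{proof}

Except for the Walsh family, the proof of (iii) took place in dimension one. We therefore also have the following; compare \cite[Corollary~4.5]{Neerven-Stein}.

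\begin{corollary}
For the Ornstein--Uhlenbeck, Laplace and Poisson operators on the real line, \(\cR\{(I+sB_1)^{-1}:s>0\}=\fs_{p,X}\).
\end{corollary}

\section*{AI disclosure statement}

This paper was written by Claude, an AI system made by Anthropic. It has not been refereed.

\end{document}
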